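\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{\Large\bf Holomorphic Vanishing Theorems For The \\ Heterotic Matter Field K\"ahler Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terms in the heterotic matter field K\"ahler potential have been argued to vanish, for no known symmetry reason, when the gauge bundle is an extension. That argument uses a basis of fields which need not be holomorphic in the moduli. In the $SO(10)$ model proposed as an example, we prove that no holomorphic basis makes the metrics of the ${\bf 16}$'s or $\overline{\bf 16}$'s block diagonal on the moduli space. We then give a vanishing criterion which does hold in holomorphic coordinates, at every order in the matter fields of the classical theory. We apply it to a new stable $SU(4)$ bundle with three generations, where infinitely many terms vanish for all values of the K\"ahler, complex structure and bundle moduli. A computation of the Yukawa couplings proves that no ordinary symmetry of the four dimensional theory, known or unknown, is responsible.
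\end{abstract}

\tableofcontents

\section{Introduction}

Smooth heterotic compactifications often lack superpotential couplings that their four dimensional symmetries allow \cite{Anderson:2021unr,Gray:2024xun}. Much less is known about the matter field K\"ahler potential, which depends on the Ricci flat metric and on the Hermitian Yang-Mills (HYM) connection. Away from the standard embedding it is usually studied through approximations \cite{Blesneag} or numerically \cite{Constantin,MishraTan}.

Gray \cite{Gray} has proposed an exact statement. For an extension
\begin{equation}\label{ext}
0\to A\stackrel{i}{\longrightarrow}V\stackrel{m}{\longrightarrow}B\to0\;,
\end{equation}
he showed that classes in $H^1(V)$ of the form $i\alpha$ are orthogonal to those of the form $m^*\beta$, where $m^*$ is the adjoint of $m$. He interpreted this as the vanishing of kinetic cross terms, and inferred the vanishing of higher order terms from a Higgsing transition. Whether an undiscovered symmetry lies behind such zeros was left open.

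As is stressed in \cite{Gray}, any metric can be diagonalized by a non-holomorphic change of basis, so a zero has meaning only in a holomorphic one. However, $m^*$ is itself built from the metric, and the classes $m^*\beta$ were not shown to vary holomorphically. The existence of the proposed structure therefore remained unproven. In this paper we obtain three results.
\begin{itemize}
\item The extension criterion fails in holomorphic coordinates. In the $SO(10)$ model of \cite{Gray}, for an open set of K\"ahler classes, neither the ${\bf 16}$ nor the $\overline{\bf 16}$ metric is block diagonal in any holomorphic basis on any open subset of the bundle moduli space (Theorem \ref{nogo}).
\item A different criterion holds in holomorphic coordinates and at all orders in the matter fields. We prove it directly from a convergent expansion of the K\"ahler potential (Theorem \ref{rule}), and classify the chiral stable $SU(4)$ and $SU(5)$ bundles for which it can separate matter fields of equal charge (Proposition \ref{class}).
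\item There is a stable, anomaly free, three generation model in which this criterion removes infinitely many terms for all values of the moduli. No ordinary symmetry can account for their absence (Theorem \ref{main}).
\end{itemize}
The phenomenon anticipated in \cite{Gray} thus exists, although for another reason, and it does not require a symmetry. As in that paper, we work at leading order in $\alpha'$ and in the string coupling.

Our criterion is a selection rule based on fusion rules rather than on a group action. Such rules go back to non-abelian orbifolds \cite{HV}. Their general theory, including their validity for tree diagrams and their violation by loops, is due to \cite{KTZ,Heckman}, and the induction in our proof of Theorem \ref{rule} adapts the one in \cite{KTZ}. Related rules are known for magnetized orbifolds \cite{KO}, for Yukawa couplings of the standard embedding \cite{Dong}, and for Gepner models \cite{OP}. In the last case the underlying defect lines are generically broken at large volume, although superpotential zeros can survive by holomorphy. Our model exhibits such a rule in the K\"ahler potential at generic points of a smooth Calabi-Yau moduli space. We know of no earlier example of this kind.

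Section \ref{math} gives an invariant meaning to vanishing cross terms and derives an obstruction to them. Section \ref{van} constructs the K\"ahler potential and proves the selection rule. The two models are analyzed in Section \ref{eg}, and Section \ref{conc} describes what remains open.

\section{Hermitian metrics and holomorphic frames on cohomology}\label{math}

Fix a Calabi-Yau threefold $X$ with Ricci flat K\"ahler form $J$. Let $V_s$ be a holomorphic family of stable $SU(n)$ bundles over a connected complex manifold $S$, with all $h^q(V_s)$ constant. The spaces $H^1(V_s)$ form a holomorphic vector bundle $\cH\to S$, which we call the matter bundle. Chiral superfields are the components of a vector in a holomorphic frame of $\cH$. Up to an overall factor, their metric $G$ is the $L^2$ product of harmonic representatives, taken with the HYM metric on $V_s$. The curvature of such metrics is studied in \cite{GS}.

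If $S$ is a moduli space, the family may exist only locally and up to a twist by a line bundle. This will not matter, since $\End\,\cH$ and its Chern connection $\nabla$ are globally defined.

We say that $G$ has a \emph{block structure} on an open set if it is block diagonal, with at least two blocks, in some holomorphic frame on that set.

To compare this with \cite{Gray}, take a family of extensions (\ref{ext}). The harmonic parts of the forms $m^*\beta$ span $(\ker m)^\perp=({\rm im}\,i)^\perp$. Choose a holomorphic frame whose first vectors span ${\rm im}\,i$, with corresponding fields $(f,\tilde f)$. Completing the square puts any positive Hermitian form into the shape
\begin{equation}
(f+Z\tilde f)^\dagger G_1(f+Z\tilde f)+\tilde f^\dagger G_2\tilde f\;.
\end{equation}
The variables without cross terms in \cite{Gray} are $f+Z\tilde f$ and $\tilde f$. They are chiral superfields exactly when the matrix $Z$ is holomorphic in the moduli. The orthogonality relation holds whatever $Z$ may be. The following test shows that holomorphy is a strong further condition.

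\begin{lemma}\label{obs}
If $G$ has a block structure on some non-empty open subset of $S$, then the pullback of $\cH$ under any holomorphic map $\PP^k\to S$ is a direct sum of two non-zero holomorphic bundles.
\end{lemma}

\begin{proof}
Let $P$ project onto one block. Then $\db P=0$ and $P=P^\dagger$, so $\nabla^{1,0}P=(\db P)^\dagger=0$ and $P$ is parallel.

The connection $\nabla$ is real analytic. Indeed, the HYM equation is an analytic equation between Sobolev spaces. Its linearization on trace free Hermitian endomorphisms is invertible, since stable bundles are simple. By the analytic implicit function theorem, the HYM metric is real analytic in $s$. The harmonic projector is a contour integral of the resolvent of the Laplacian, whose kernel has constant dimension. It is therefore real analytic, and so is $G$.

Take a coordinate ball centered at a point near which $P$ is defined, and extend $P$ by radial parallel transport. The extension is real analytic. Its covariant derivative vanishes near the center, and hence on the whole ball. In this way $P$ continues along every path, giving a parallel projector of constant rank on the universal cover of $S$. A map from $\PP^k$ lifts to that cover. The image and kernel of the pulled back projector are the required summands.
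\end{proof}

\section{Vanishing of terms at all orders in the matter fields}\label{van}

Let $H\subset E_8$ be a compact subgroup, not necessarily connected. Consider a holomorphic family of threefolds $X_s$ with principal $H^{\CC}$ bundles. Here $s$ lies in a small ball and may include complex structure moduli. We allow any K\"ahler class $J$ for which these bundles admit HYM connections with structure group $H$. The complexified adjoint bundle of $E_8$ splits into isotypic parts,
\begin{equation}\label{iso}
\fg=\bigoplus_\rho\fg_\rho\;,
\end{equation}
labeled by irreducible representations of $H$. We assume that the $h^q(\fg_\rho)$ are constant in $s$. A field from $H^1(\fg_\rho)$ will be said to have type $\rho$, and its conjugate to have type $\overline\rho$.

The classical K\"ahler potential of the gauge sector is obtained by eliminating the massive chiral and vector multiplets of ten dimensional super Yang-Mills theory. We do this in a way that keeps holomorphy manifest.

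For the chiral multiplets we use Kuranishi's method \cite{Kuranishi,Huang}. A smooth trivialization of the family identifies the Dolbeault complex at $s$ with $\Omega^{0,\bullet}(X_0,\fg)$, with differential $\db_s=\db_0+\theta(s)$. The first order operator $\theta(s)$ is holomorphic in $s$ and vanishes at $s=0$. The identification respects the Lie bracket and (\ref{iso}). Fix reference metrics at $s=0$ once and for all, and let ${\sf p}=\db_0^\dagger\Delta_0^{-1}$ be the associated propagator. For a reference harmonic $(0,1)$ form $\phi$, define $a(s,\phi)$ by
\begin{equation}\label{kur}
a=\phi-{\sf p}\left(\theta(s)a+\tfrac12[a,a]\right)\;.
\end{equation}
On a Sobolev space of high order, ${\sf p}\theta(s)$ is bounded and small, and the bracket is continuous. For small $(s,\phi)$ there is thus a unique small solution, given by a convergent power series. Every small solution of the F-term equation $\db_sa+\frac12[a,a]=0$ takes this form in the gauge ${\sf p}a=0$.

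The solution is holomorphic in $(s,\phi)$ and independent of $J$. Its linear term is $(1+{\sf p}\theta)^{-1}\phi$. By the homological perturbation lemma, the map $(1+{\sf p}\theta)^{-1}$ identifies the cohomology of $\db_s$ with that of an induced differential on the reference harmonic forms. That differential is zero, because the dimensions are constant. The linear term therefore gives a holomorphic frame of $H^1(\fg)$, and the components of $\phi$ are chiral superfields.

The vector multiplets are described by a Hermitian section $v$ of $\fg$. From now on we use the physical metrics at $(s,J)$ and write $\db=\db_s$. In four dimensional superspace \cite{MSS,AGW}, the gauged kinetic term is
\begin{equation}\label{lag}
{\cal L}(a,v)=\|a\|^2+\int_0^1dt\,\Big(\langle[v,a_t],a_t\rangle-2\,{\rm Re}\langle\db v,a_t\rangle\Big)\;,
\end{equation}
where
\begin{equation}
a_t=e^{t\,{\rm ad}v/2}\,a-\frac{e^{t\,{\rm ad}v/2}-1}{{\rm ad}\,v}\,\db v
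\end{equation}
is the complex gauge transform of $a$ by $e^{tv/2}$. The integrand is the HYM moment map at $a_t$ paired with $v$, so the integral is Donaldson's functional \cite{Donaldson}.

Parallel sections of $\fg$ are the massless vector multiplets. Let $\Pi$ project orthogonally to them. Varying (\ref{lag}) over $v=\Pi v$ and integrating by parts gives
\begin{equation}\label{veq}
\Delta v=\Pi\,N(a,a^\dagger,v)\;,\qquad \Delta=\db^\dagger\db\;.
\end{equation}
Here $N$ is a convergent series built from brackets, covariant derivatives and contractions with the metric of $X$. It has no constant term and no term linear in $v$ alone. For an HYM background, $\Delta$ is half the connection Laplacian, so it preserves Hermitian sections and is invertible on the image of $\Pi$. The analytic implicit function theorem gives a unique small solution $v(\phi,\overline\phi)$. Up to the usual overall factor of the inverse volume, the K\"ahler potential is the convergent series
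\begin{equation}\label{K}
K(\phi,\overline\phi)={\cal L}\big(a(s,\phi),v(\phi,\overline\phi)\big)\;.
\end{equation}

To check the quadratic term, write the linear part of $a$ as $a_h+\db\xi$, with $a_h$ harmonic for the physical metrics and $\xi=\Pi\xi$. Then $v=\xi+\xi^\dagger$ at this order, and
\begin{equation}
K=\|a_h\|^2-{\rm Re}\langle\Delta\xi,\xi^\dagger\rangle+\ldots\;.
\end{equation}
The second term is the real part of a holomorphic function of $\phi$. The coefficient of $\phi\overline\phi$ is therefore the metric $G$, in a holomorphic frame. Away from the F-flat locus, the higher terms depend as usual on how light and heavy fields are separated. The following result holds for any choice of ${\sf p}$ which respects (\ref{iso}).

\begin{theorem}\label{rule}
Let a monomial in $\phi$ and $\overline\phi$ have factors of types $\rho_1,\ldots,\rho_k$. If $\rho_1\otimes\cdots\otimes\rho_k$ contains no singlet of $H$, its coefficient in $K$ vanishes for all $s$ and $J$. In particular, fields of different types have no kinetic mixing.
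\end{theorem}

\begin{proof}
For a monomial $M$, let $\rho(M)$ be the tensor product of the types of its factors. Call a series of $\fg$ valued tensors \emph{admissible} if the coefficient of each $M$ takes values in the sum of those $\fg_\sigma$ with $\sigma\subset\rho(M)$.

The series $\phi$ is admissible. The bracket of two admissible series is admissible, because the bracket is $H$ equivariant at each point. Hermitian conjugation maps $\fg_\sigma$ to $\fg_{\overline\sigma}$ and $M$ to $\overline M$, so it preserves admissibility. So does any linear operator that preserves each $\fg_\sigma$. These operators include ${\sf p}$, $\theta(s)$, covariant derivatives, metric contractions and $\Delta^{-1}\Pi$.

Equations (\ref{kur}) and (\ref{veq}) determine the terms of $a$, and then of $v$, recursively by these operations. By induction on the degree, both series are admissible. Finally, each term in (\ref{lag}) is the integral of the Killing form on two admissible series. The Killing form pairs $\fg_\sigma$ only with $\fg_{\overline\sigma}$. A non-zero contribution to $M=M_1M_2$ thus requires $\sigma\subset\rho(M_1)$ and $\overline\sigma\subset\rho(M_2)$ for some $\sigma$. Then $\rho(M)$ contains a singlet.
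\end{proof}

For a sum of line bundles this rule is $U(1)$ charge conservation. In general it is stronger, because the four dimensional gauge group is only the commutant of $H$, and need not distinguish different representations of $H$.

For a stable $SU(n)$ bundle with $n=3,4,5$, charged matter comes from $V$, $\wedge^2V$ and their duals. The holonomy acts irreducibly on $V$, and $\wedge^2V=V^\vee$ if $n=3$. Charged fields in the same gauge representation can therefore have different types only if $n=4$ or $5$ and $\wedge^2V$ decomposes. In chiral models this has a simple characterization.

\begin{proposition}\label{class}
Let $V$ be a stable $SU(n)$ bundle with $c_3(V)\neq0$. For $n=4$, $\wedge^2V$ is decomposable if and only if $V$ is the direct image of a rank two bundle under an unramified double cover. For $n=5$, it is decomposable if and only if $V$ is the direct image of a line bundle under an unramified five-fold cover whose monodromy is $\ZZ_5$ or dihedral of order ten.
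\end{proposition}

\begin{proof}
Let $H$ be the closure of the HYM holonomy group, with identity component $H^0$. Holomorphic endomorphisms of an HYM bundle are parallel, so $\wedge^2V$ decomposes exactly when $\wedge^2\CC^n$ is reducible under $H$. Also, $\CC^n$ is not self dual under $H^0$, since otherwise $c_3(V)$ would vanish on a finite cover.

For $n=4$, use $SU(4)=Spin(6)$ and $\wedge^2\CC^4=\mathbb{R}^6\otimes\CC$. If this is reducible, $H$ preserves an orthogonal complex structure on $\mathbb{R}^6$ or a real subspace of dimension $d\le3$. The first case gives $H\subset S(U(3)\times U(1))$, contradicting stability. If $d=1$ or $3$, then $H^0$ lies in $Sp(2)$ or $SO(4)$, and $\CC^4$ is self dual. If $d=2$, then $H$ preserves an unordered splitting $\CC^2\oplus\CC^2$. By irreducibility it exchanges the summands, which defines the double cover. Conversely, such a splitting decomposes $\wedge^2\CC^4$ into parts of dimensions two and four.

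For $n=5$, the group $H$ permutes the isotypic components of $H^0$ transitively, so there are one or five of them. If there is one, $H^0$ is trivial or irreducible. The connected irreducible subgroups are $SO(3)$, $SO(5)$ and $SU(5)$. Self duality excludes every case but $SU(5)$, for which $\wedge^2\CC^5$ is irreducible.

If there are five components, $V$ is the direct image of a line bundle, and $H^0$ is a non-trivial torus. The monodromy contains a five-cycle, which acts irreducibly on the rational cocharacter space $\mathbb{Q}^4$ of the maximal torus. Hence $H^0$ is that whole torus. Its weights on $\wedge^2\CC^5$ are distinct, so the irreducible summands correspond to the monodromy orbits on unordered pairs. Among the five transitive subgroups of $S_5$, only the two stated have more than one orbit. Conversely, for either of these the orbits decompose $\wedge^2V$.
\end{proof}

\section{Examples}\label{eg}

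\subsection{An extension bundle with no block structure}\label{eg1}

We first examine the $SO(10)$ model in Section 4.3 of \cite{Gray}. The threefold is a generic member of
\begin{equation}
X=\left[\begin{array}{c|cc}\PP^1&0&2\\ \PP^1&2&0\\ \PP^3&3&1\end{array}\right]\;.
\end{equation}
With $L_1=\cO(-1,-2,1)$, $L_2=\cO(-2,2,0)$ and $\cK=\cO(3,0,-1)$, the bundle is defined by
\begin{equation}\label{gray}
\begin{gathered}
0\to L_1\to\cF\to L_2\to0\;,\qquad 0\to\cO\to\cU\to\cK\to0\;,\\
0\to\cF\to V\to\cU\to0\;.
\end{gathered}
\end{equation}
We will find projective spaces in its moduli space to which Lemma \ref{obs} applies.

\paragraph{Cohomology.} The equation of degree $(2,0,1)$ defines a fourfold $Y=\PP(\cE)\times\PP^1$, where $\cE={\rm coker}(\cO(-2)\to\cO^4)=\cO\oplus\cO(1)^2$ on the first $\PP^1$. For $c\ge0$,
\begin{equation}
H^*(Y,\cO(a,b,c))=H^*(\PP^1,S^c\cE(a))\otimes H^*(\PP^1,\cO(b))\;,
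\end{equation}
and all cohomology vanishes for $c=-1,-2$. Among the ratios of two distinct members of $\{L_1,L_2,\cO,\cK\}$, the only non-zero cohomology on $Y$ is
\begin{equation}\label{tab1}
\begin{array}{c|ccccccc}
&L_1&L_2&L_2^\vee&\cK^\vee&L_1\otimes L_2^\vee&L_2\otimes\cK^\vee&L_1\otimes\cK^\vee\\ \hline
h^1&2&3&3&4&24&30&0\\
h^2&0&0&0&0&0&0&10
\end{array}
\end{equation}
Since $X$ is anticanonical in $Y$, every bundle $R$ on $Y$ has an exact sequence
\begin{equation}\label{res}
H^{4-q}(Y,R^\vee)^*\to H^q(Y,R)\to H^q(X,R)\to H^{3-q}(Y,R^\vee)^*\;.
\end{equation}
It follows that the extension groups used to build the bundles below agree on $X$ and $Y$. We construct the bundles on $Y$ and restrict them.

\paragraph{Two families.} Consider the cup product
\begin{equation}\label{cup}
H^1(L_1\otimes L_2^\vee)\times H^1(L_2\otimes\cK^\vee)\to H^2(L_1\otimes\cK^\vee)\;,\qquad(D,C)\mapsto D\cup C\;.
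\end{equation}
Call $D$ or $C$ \emph{regular} if multiplication by it is surjective. This is a Zariski open condition. We claim that there are regular $D$ and $C$ with $D\cup C=0$.

Using dual bases on the second $\PP^1$, write $D=(d_1,d_2,d_3)$ and $C=(c_1,c_2,c_3)$, with $d_i\in H^0(\cE(1))$ and $c_i\in H^0(\cE^\vee(3))^*$. The product is the functional $Q\mapsto\sum_ic_i(Qd_i)$ on symmetric forms $Q\in H^0(S^2\cE^\vee(2))$. Choose three distinct points $x_{ij}=x_{ji}$ in an affine chart of $\PP^1$, take the $d_i$ generic, and set
\begin{equation}
c_i(\xi)=\sum_{j\ne i}{\rm sign}(j-i)\,\langle\xi,d_j\rangle(x_{ij})\;.
\end{equation}
The symmetry of $Q$ gives $D\cup C=0$. The $d_i$ span the generic fiber, so $Qd_i=0$ for all $i$ forces $Q=0$. Thus $D$ is regular.

Now suppose that $c_i(Qd)=0$ for all $i$ and $d$. Sections of $\cE(1)$ take arbitrary values at two points, so $Q(x_{ij})$ annihilates $d_i(x_{ij})$ and $d_j(x_{ij})$. Hence $Q(x_{ij})=q_{ij}\eta_{ij}^2$, where $\eta_{ij}$ is the covector annihilating these two vectors. The restriction of $Q$ to $\cO(1)^2$ is a constant matrix, whereas the restrictions of the three $\eta_{ij}$ are pairwise independent for generic $d_i$. So all $q_{ij}=0$. The entries of $Q$ have degree at most two and vanish at three points, giving $Q=0$. Thus $C$ is regular too.

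Let $T$ be the parameter space of the bundles (\ref{gray}) for which the class $D$ of $\cF$ is regular, $\cU$ is non-split, and the class $e\in\Ext^1(\cU,\cF)$, taken up to scale, has non-zero images in both $H^1(\cF)$ and $\Ext^1(\cU,L_2)$. These are the generic bundles of \cite{Gray}. Let $T'$ parametrize the bundles whose duals are built in the same way, with $(L_1,L_2,\cK)$ replaced by $(\cK^\vee,L_2^\vee,L_1^\vee)$ and $D$ by $C$. Regularity gives
\begin{equation}\label{extseq}
0\to H^1(\cF\otimes\cK^\vee)\to\Ext^1(\cU,\cF)\to H^1(\cF)\to0\;,
\end{equation}
with dimensions $(20,25,5)$ for $T$. The corresponding dimensions for $T'$ are $(14,21,7)$. Both parameter spaces are therefore connected.

The two families have a member in common. Start from the pair $(D,C)$ above, and choose small non-zero $u\in H^1(L_1)$ and $\tilde u\in H^1(\cK^\vee)$. As $C$ is regular, there is a regular $D'$ near $D$ with $D'\cup C+u\cup\tilde u=0$. This is the condition for the existence of a form $w$ which makes
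\begin{equation}
\db+\begin{pmatrix}0&D'&u&w\\0&0&0&C\\0&0&0&\tilde u\\0&0&0&0\end{pmatrix}
\end{equation}
integrable on $L_1\oplus L_2\oplus\cO\oplus\cK$. The two images of $e$ are those of $u$ and $C$. They are non-zero because $H^0(L_2)=0$, so this bundle belongs to $T$. The dual argument places it in $T'$.

\paragraph{Stability.} The non-zero intersection numbers of the hyperplane classes $J_i$ are $d_{123}=3$, $d_{133}=2$, $d_{233}=6$ and $d_{333}=4$. Let $J_0=tJ_1+(t+\frac23)J_2+J_3$, where $t>0$ and $3t^2+t=3$. Then $J_0^2\cdot J_i\propto(1,1,3)$, so $L_1$, $L_2$ and $\cK$ have slope zero. The map $J\mapsto J^2$ is a local diffeomorphism. There is thus an open set of classes arbitrarily near $J_0$ with
\begin{equation}\label{chamber}
\mu(L_1)<0<\mu(\cK)\;.
\end{equation}

Take $V$ in $T$ and a subsheaf of rank one, two or three. The filtration of $V$ induces subsheaves of $L_1,L_2,\cO,\cK$. Let $I$ be the set of line bundles for which this subsheaf is non-zero. The degree is $\sum_{L\in I}\mu(L)-J^2\cdot\Sigma$, where the divisor $\Sigma$ is effective or zero. Non-zero effective divisors have degree uniformly bounded away from zero near $J_0$. The degree is therefore negative if $\Sigma\ne0$ and $J$ is close enough to $J_0$.

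If $\Sigma=0$, the subsheaves indexed by $I$ are the full line bundles outside codimension two. Removing a set of codimension two is injective on $H^1$ of a vector bundle, so it cannot split an extension. This excludes four possibilities.
\begin{itemize}
\item If $L_2\in I$ and $L_1\notin I$, then $\cF$ would split.
\item If $\cK\in I$ and $\cO\notin I$, then $\cU$ would split.
\item If $\cO\in I$ and $L_1,L_2\notin I$, then $e$ would vanish in $H^1(\cF)$.
\item If $I=\{L_1,\cO,\cK\}$, then $e$ would vanish in $\Ext^1(\cU,L_2)$.
\end{itemize}
Every remaining $I$ contains $L_1$ and omits $\cK$. The degree is then $\mu(L_1)$ or $-\mu(\cK)$, so $V$ is stable. Condition (\ref{chamber}) is unchanged by the substitution defining $T'$, so those bundles are stable as well.

\paragraph{The moduli space.} For $V$ in $T$, the sub-bundle $\cF\otimes\cK^\vee\subset\End\,V$ has no $H^2$ on $Y$, by regularity. Neither does the quotient, by (\ref{tab1}). Thus $H^2(Y,\End\,V)=0$, and the same holds for $T'$. Deformations on $Y$ are unobstructed, and by (\ref{res}) they surject onto $H^1(X,\End\,V)$. The moduli space on $X$ is therefore smooth at $V$, and every nearby bundle comes from $Y$.

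On $Y$, both $V$ and $V^\vee$ have only first cohomology, and this persists under small deformations. By (\ref{res}), all nearby bundles have $h^1(X,V)=4$ and $h^1(X,V^\vee)=6$. Consider the open part of the moduli space of stable bundles where it is smooth and these dimensions are locally constant. We have shown that $T$ and $T'$ map into one connected component of it, which we call $\cM$.

\begin{theorem}\label{nogo}
Let $J$ satisfy (\ref{chamber}) and be sufficiently near $J_0$. The metric of the four ${\bf 16}$'s has no block structure on any non-empty open subset of $T$ or of $\cM$. The metric of the six $\overline{\bf 16}$'s has none on any non-empty open subset of $\cM$.
\end{theorem}

\begin{proof}
Fix $\cF$ and $\cU$. The classes $e$ excluded from $T$ form two linear subspaces of the 25 dimensional space $\Ext^1(\cU,\cF)$. One has dimension 20. The other is the image of $\Ext^1(\cU,L_1)$ and has dimension at most two. A generic five dimensional subspace $\Lambda$ meets both only at zero, and maps isomorphically to $H^1(\cF)$. It defines a $\PP^4\subset T$, with universal extension
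\begin{equation}
0\to\cF\boxtimes\cO(1)\to{\cal V}\to\cU\boxtimes\cO\to0\;.
\end{equation}
On $X$ we have $h^0(\cU)=1$ and $h^1(\cU)=0$. The coboundary sends the section of $\cU$ to the image of $e$ in $H^1(\cF)$. Taking direct images to $\PP^4$ therefore gives the Euler sequence,
\begin{equation}
0\to\cO\to\Lambda\otimes\cO(1)\to\cH_{\bf 16}\to0\;.
\end{equation}
Hence $\cH_{\bf 16}|_{\PP^4}=T\PP^4$.

For $T'$ the excluded subspaces have dimensions 14 and at most four, in a space of dimension 21. The same construction gives a $\PP^6\subset T'$ with $\cH_{\overline{\bf 16}}|_{\PP^6}=T\PP^6$. The only holomorphic endomorphisms of $T\PP^k$ are scalars \cite{OSS}, so Lemma \ref{obs} completes the proof.
\end{proof}

Every member of $T$ is an extension $0\to L_1\to V\to V/L_1\to0$, and generically $H^1(L_1)$ has two dimensional image in $H^1(V)$. The criterion of \cite{Gray} thus predicts a $2+2$ block structure for the ${\bf 16}$'s on $T$. Theorem \ref{nogo} shows that there is none, even when only deformations preserving the extension are allowed. It also shows that the $3+3$ structure proposed there for the $\overline{\bf 16}$'s cannot hold across the moduli space.

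\subsection{A three generation example with vanishing terms at all orders}\label{eg2}

Proposition \ref{class} directs us to manifolds which are not simply connected. Let $z_i$ be affine coordinates on ${\cal A}=(\PP^1)^4$, and define
\begin{equation}
g:(z_1,z_2,z_3,z_4)\mapsto(z_2,-z_1,z_4,-z_3)\;.
\end{equation}
Let $\tilde X$ be the zero locus of a generic invariant polynomial $p$ of degree $(2,2,2,2)$. The invariants $\prod_i(\alpha+\beta z_i^2)$ have no common zero. So $\tilde X$ is smooth and avoids the sixteen fixed points of $g^2$. The action is free and preserves the residue of $d^4z/p$. We obtain an unramified double cover of Calabi-Yau threefolds,
\begin{equation}
\pi:X'=\tilde X/\langle g^2\rangle\to X=\tilde X/\langle g\rangle\;.
\end{equation}
This $X$ is a known quotient \cite{Braun}, with $h^{1,1}=2$ and $h^{2,1}=18$.

We regard sections of $\cO(k_1,k_2,k_3,k_4)$ as functions with poles bounded by $\sum k_iJ_i$, where $J_i=\{z_i=\infty\}$, and let $g$ act by pullback. These line bundles descend to $X'$, where their cohomology is the part even under $z\to-z$. The map $g^*$ exchanges $k_1\leftrightarrow k_2$ and $k_3\leftrightarrow k_4$. On $X'$, take a non-split extension
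\begin{equation}\label{E}
0\to A\to E\to B\to0\;,\qquad A=\cO(3,1,-1,0)\;,\quad B=\cO(0,-4,1,0)\;,
\end{equation}
and define the gauge bundle on $X$ to be
\begin{equation}\label{V}
V=\pi_*E\;.
\end{equation}
Its pullback is $E\oplus g^*E$. The four divisors defining $A,B,g^*A,g^*B$ sum to zero, and exchanging two rank two summands has determinant one. Hence $\det V$ is trivial.

\paragraph{Spectrum.} The Koszul sequence
\begin{equation}\label{kos}
0\to\cO_{\cal A}(k-(2,2,2,2))\to\cO_{\cal A}(k)\to\cO_{\tilde X}(k)\to0
\end{equation}
gives Table \ref{tab2}. In no case do the two ambient bundles have cohomology in the same degree, so no ranks of maps are needed. In particular, a line bundle with both $1$ and $-1$ among its degrees has no cohomology.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Bundle&Degrees&$h^1$&$h^2$\\ \hline
$A$&$(3,1,-1,0)$&0&0\\
$B$&$(0,-4,1,0)$&6&0\\
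$A\otimes B^\vee$&$(3,5,-2,0)$&48&0\\
$A\otimes B$&$(3,-3,0,0)$&8&8\\
$A\otimes g^*A$&$(4,4,-1,-1)$&36&0\\
$B\otimes g^*B$&$(-4,-4,1,1)$&0&36\\
$A\otimes g^*B$&$(-1,1,-1,1)$&0&0\\
$A^\vee\otimes g^*A$&$(-2,2,1,-1)$&0&0\\
$B^\vee\otimes g^*B$&$(-4,4,-1,1)$&0&0\\
$B^\vee\otimes g^*A$&$(1,7,-1,-1)$&0&0\\ \hline
\end{tabular}
\caption{Line bundle cohomology on $\tilde X$. In every case $h^0=h^3=0$.}\label{tab2}
\end{table}

When only one cohomology group is non-zero, the index theorem shows that a free quotient divides its dimension by the order of the group. The extensions (\ref{E}) on $X'$ are therefore parametrized by $\PP^{23}$, and
\begin{equation}
h^*(X,V)=h^*(X',B)=(0,3,0,0)\;.
\end{equation}
There are three ${\bf 16}$'s and no $\overline{\bf 16}$'s. The ${\bf 10}$'s come from
\begin{equation}
\wedge^2V=V_a\oplus V_b\;,\qquad V_a=\pi_*(A\otimes B)\;,\qquad\pi^*V_b=E\otimes g^*E\;.
\end{equation}
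A \v{C}ech basis for $H^1(\tilde X,A\otimes B)$ is $z_1^iz_2^{-j}$, with $0\le i\le3$ and $j=1,2$. Four of these are even, so $h^1(V_a)=4$. Table \ref{tab2} identifies $H^1(V_b)$ with the $\ZZ_4$ invariant part of $H^1(\tilde X,A\otimes g^*A)$, so $h^1(V_b)=9$. We denote the two sets of fields by $h_a$ and $h_b$. Finally, the last three rows of the table, with their duals and $g^*$ images, give
\begin{equation}\label{acyc}
H^*(X',E^\vee\otimes g^*E)=0\;.
\end{equation}

\paragraph{Stability.} The K\"ahler classes of $X$ pull back to $J=t(J_1+J_2)+u(J_3+J_4)$. On $\tilde X$ we have $d_{ijk}=2$ for distinct indices and zero otherwise, so
\begin{equation}
\mu(B)=-\mu(A)=4(t^2-6tu-4u^2)\;.
\end{equation}
Since (\ref{E}) does not split, an invertible subsheaf of $E$ either maps into $A$ or is $B(-\Sigma)$ for a non-zero effective divisor $\Sigma$. The degrees of such divisors are bounded away from zero, as before. Thus $E$ is stable when $t/u$ is slightly larger than $3+\sqrt{13}$.

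The HYM connection of $E$ pushes forward to one on $V$, so $V$ is polystable. By (\ref{acyc}), $H^0(\End\,V)=H^0(\End\,E)=\CC$, so $V$ is stable. Conversely, $E$ is stable whenever $V$ is, because a destabilizing subsheaf would push forward. The visible gauge algebra is $so(10)$, with no $U(1)$ factor.

\paragraph{Anomaly cancellation.} On $\tilde X$, the intersections of the second Chern classes with the $J_i$ are $(24,24,24,24)$ for the tangent bundle and $(16,16,4,4)$ for $E\oplus g^*E$. The difference is
\begin{equation}
10\,J_1J_2+4\,J_3J_4\;.
\end{equation}
The curves $z_1=z_2=0$ and $z_3=z_4=0$ are invariant under $g$, so this class is the pullback of an effective curve on $X$. There is no torsion ambiguity. Since $H_2(\ZZ_4,\ZZ)=0$, the rank two group $H_2(X,\ZZ)$ is a quotient of the coinvariants $H_2(\tilde X,\ZZ)_{\ZZ_4}=\ZZ^2$, and is thus torsion free. Five-branes cancel the anomaly, with a trivial hidden bundle.

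\paragraph{Moduli.} One might worry that (\ref{V}) describes a special locus, away from which the structure is lost. In fact every small deformation of the pair $(X,V)$ has the same form. A deformation of $X$ lifts to $\tilde X$. The line bundles $\cO(J_i)$ and their sections extend, because $H^2(\cO)=H^1(\cO(J_i))=0$, so $\tilde X$ remains an invariant hypersurface.

The obstructions to deforming the sub-bundle $E\subset\pi^*V$ lie in $H^1(E^\vee\otimes g^*E)$, which vanishes by (\ref{acyc}). The deformed sub-bundle and its image under $g$ remain complementary, so the deformed $V$ is still a direct image. Likewise $A\subset E$ deforms, because $H^1(A^\vee\otimes B)=H^2(A\otimes B^\vee)^*=0$. Our family therefore includes all of the complex structure and bundle moduli.

\paragraph{Vanishing terms.} Let $H\subset SU(4)$ be the stabilizer of an unordered splitting $\CC^2\oplus\CC^2$. The HYM connection of $V$ has structure group $H$ wherever $V$ is stable, and the cohomology is constant over the family. Theorem \ref{rule} therefore applies. The element
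\begin{equation}
{\rm diag}(i,i,-i,-i)\in H
\end{equation}
acts as $-1$ on the representation defining $V_a$, and as $+1$ on the one defining $V_b$. A product containing an odd number of the former has no singlet. Thus the terms of $K$ which involve only the ${\bf 10}$'s and the moduli obey
\begin{equation}\label{even}
K(h_a,h_b,\overline h_a,\overline h_b)=K(-h_a,h_b,-\overline h_a,\overline h_b)\;.
\end{equation}
At quadratic order, all 36 entries of the metric connecting $h_a$ to $h_b$ vanish in a holomorphic frame. At every higher order, each term of odd total degree in $h_a$ and $\overline h_a$ is absent.

\subsection{No symmetry explains the vanishing}\label{eg3}

Equation (\ref{even}) resembles the consequence of a $\ZZ_2$ symmetry. We now use the couplings to the ${\bf 16}$'s to show that neither this nor any other symmetry is responsible.

By a symmetry we mean an invertible holomorphic transformation of the chiral fields which normalizes the gauge group and preserves the K\"ahler metric and $e^{K_{\rm tot}}|W|^2$. Here $W$ is the superpotential and $K_{\rm tot}$ includes the moduli. The symmetry may be discrete, may be an R-symmetry, and may act on the moduli. It would explain the block structure if every Hermitian form on the ${\bf 10}$'s compatible with the symmetries had vanishing $h_a\overline h_b$ entries. We will construct one that does not.

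The ${\bf 16}\,{\bf 16}\,{\bf 10}$ coupling is the cup product
\begin{equation}
(y_a,y_b):S^2H^1(V)\to H^2(V_a)\oplus H^2(V_b)=H^1(V_a)^*\oplus H^1(V_b)^*\;.
\end{equation}
On $\tilde X$, a class in $H^1(X,V)$ takes the form $\hat f+g^*\hat f$, with $\hat f\in H^1(\tilde X,E)$ even. Then $y_a$ is determined by $\hat f\wedge\hat f\in H^2(A\otimes B)$, and $y_b$ is $2\hat f\cup g^*\hat f$.

The map $y_b$ is injective. To see this, let $f$ be the image of $\hat f$ under the isomorphism $H^1(E)\cong H^1(B)$. By (\ref{kos}) and the K\"unneth formula, the product
\begin{equation}
H^1(\tilde X,B)\otimes H^1(\tilde X,g^*B)\to H^2(\tilde X,B\otimes g^*B)
\end{equation}
is an isomorphism, since $B$ and $g^*B$ involve complementary $\PP^1$ factors. The projection of $y_b$ to this space is $2f\otimes g^*f$, whose polarization is injective on the symmetric square.

The map $y_a$ is non-zero for a generic extension class $C$. Indeed, the lift of $f$ is $\hat f=(x,f)$, where $\db x+C\wedge f=0$. As $A$ has no cohomology, $x$ exists and is unique up to an exact form. The class $\hat f\wedge\hat f=2x\wedge f$ is therefore linear in $C$, and one non-zero example suffices.

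Let $\chi(|z_2|)$ be smooth, equal to zero near $z_2=0$ and to one near infinity. The forms $z_2^{-j}\db\chi$ with $1\le j\le n-1$ represent the \v{C}ech basis $z_2^{-j}$ of $H^1(\PP^1,\cO(-n))$, for any such $\chi$. The coboundary of (\ref{kos}),
\begin{equation}
\delta:H^1(\tilde X,\cO(3,2,-2,0))\to H^2({\cal A},\cO(1,0,-4,-2))\;,
\end{equation}
is equivariant and surjective. Choose an even closed form $\gamma$ with $\delta[\gamma]=[z_3^{-1}z_4^{-1}]$. Multiplying by the section $1$ of $\cO(0,3,0,0)$, we may use $\gamma$ as the extension class $C$. Set
\begin{equation}
f=z_2^{-2}\,\db\chi\;,\qquad x=z_2^{-2}\chi\,\gamma\;.
\end{equation}
These are smooth even forms, valued in $B$ and $A$ respectively, and $\db x=f\wedge\gamma=-C\wedge f$. We find
\begin{equation}
\hat f\wedge\hat f=\gamma\wedge z_2^{-4}\,\db(\chi^2)\;,\qquad
\delta[\hat f\wedge\hat f]=\pm[z_2^{-4}z_3^{-1}z_4^{-1}]\;.
\end{equation}
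The last class is a basis element of $H^3({\cal A},\cO(1,-5,-2,-2))$. Hence $y_a\ne0$ outside a proper linear subspace of $\PP^{23}$.

Let $\lambda:H^1(\wedge^2V)\to S^2H^1(V)^*$ be the transpose of $(y_a,y_b)$. Using the metric of the ${\bf 16}$'s on the target, define a Hermitian form on the ${\bf 10}$'s by
\begin{equation}\label{gamma}
\Gamma(h,h')=e^{K_{\rm tot}}\langle\lambda h,\lambda h'\rangle\;,
\end{equation}
evaluated where the charged fields vanish. Any symmetry preserves this locus, and its linearization acts unitarily on the charged fields. The perturbative superpotential starts at cubic order in those fields, so $e^{K_{\rm tot}/2}\lambda$ is preserved up to a phase. Therefore $\Gamma$ is invariant under every symmetry.

Since $y_a\ne0$, we can choose $h_a$ with $\lambda h_a\ne0$. Since $y_b$ is injective, $\lambda$ is surjective on $H^1(V_b)$, and we can choose $h_b$ with $\lambda h_b=\lambda h_a$. Then
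\begin{equation}
\Gamma(h_a,h_b)=e^{K_{\rm tot}}\|\lambda h_a\|^2>0\;.
\end{equation}
This holds whatever the metric of the ${\bf 16}$'s may be. Moreover, for every $k\ge0$ the invariant $\Gamma(h,h)\,G(h,h)^k$ contains non-zero terms of odd degree in $h_a$ and $\overline h_a$, all of which are excluded by (\ref{even}). Together with Section \ref{eg2}, this proves our main result.

\begin{theorem}\label{main}
The bundle (\ref{V}) defines an anomaly free $SO(10)$ model with three ${\bf 16}$'s, no $\overline{\bf 16}$'s and thirteen ${\bf 10}$'s. It is stable in an open subset of the K\"ahler cone, and every small deformation of $(X,V)$ has the same form. Wherever it is stable, the classical K\"ahler potential obeys (\ref{even}) in holomorphic coordinates, to all orders in the ${\bf 10}$'s. In particular, their metric has a $4+9$ block structure. For generic bundle moduli, the missing terms include, at every positive even order, terms allowed by all symmetries of the four dimensional theory.
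\end{theorem}

Up to a constant, (\ref{gamma}) is the Yukawa contribution to the one-loop anomalous dimension matrix of the ${\bf 10}$'s. The missing kinetic mixing is thus generated at one loop, in line with the general behavior of fusion based selection rules \cite{KTZ,Heckman}.

\section{Conclusions}\label{conc}

We have shown that the classical heterotic matter field K\"ahler potential can omit infinitely many terms, in holomorphic coordinates and at generic values of all moduli, when no ordinary symmetry forbids them. The cause in our example is a disconnected structure group, whose representations distinguish fields with identical four dimensional charges. An extension structure alone is not sufficient, as the $SO(10)$ model of \cite{Gray} demonstrates.

We have not determined whether the $4+3$ splitting proposed in \cite{Gray} for its $E_6$ model is holomorphic. Nor have we decided this for the $3+3$ splitting of the $\overline{\bf 16}$'s when it is restricted to the locus $T$. The orthogonality argument does not establish these statements, and Theorem \ref{nogo} does not exclude them. Our results also concern only the leading order in $\alpha'$.

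Proposition \ref{class} shows that our mechanism produces no such block structure for the charged matter of chiral stable $SU(4)$ or $SU(5)$ bundles on simply connected manifolds. Whether some other mechanism does so at generic moduli is open. On manifolds with five-fold covers, the proposition suggests looking for $SU(5)$ models in which the Higgs and lepton multiplets have different types. Finally, the exact zeros of Section \ref{eg2} provide a test for numerical computations with non-abelian bundles \cite{MishraTan}.

\end{document}
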